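# The Landau–Lifshitz–Bloch equation in three dimensions: global regularity, sharp uniqueness and exponential mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the deterministic and stochastic Landau–Lifshitz–Bloch equation above the Curie temperature on a bounded domain of $\mathbb R^3$. We prove that solutions never develop singularities, and that the equation is globally well posed for all continuous initial data. No smallness is assumed on the data or the noise. In contrast, uniqueness fails in the energy space $H^1$, already for a bounded datum that is smooth except at one point. This failure occurs without noise and for every admissible noise. Finally, an invariant measure always exists. For nondegenerate noise it is unique and attracts all solutions exponentially fast in total variation.

## 1. Introduction

Let $D\subset\mathbb R^3$ be a bounded $C^2$ domain. The stochastic Landau–Lifshitz–Bloch (LLB) equation for $u(t,x)\in\mathbb R^3$ is

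$$du=\big(\Delta u+u\times\Delta u+f(u)\big)dt+\sum_{k\ge1}(h_k+u\times h_k)\circ dW_k,\qquad \partial_\nu u=0. \tag{1.1}$$

Here $f(u)=-au-b|u|^2u$ with $a,b>0$, the $W_k$ are independent Brownian motions, and

$$\sum_k\|h_k\|_{W^{1,\infty}}^2<\infty. \tag{1.2}$$

After rescaling $t$, $u$ and $h_k$, this is the setting of Brzeźniak, Goldys and Le [BGL]. The case $h_k=0$ is the deterministic LLB equation.

Put $A(u)y=y+u\times y$. Then $\Delta u+u\times\Delta u=\operatorname{div}(A(u)\nabla u)$, and

$$A(u)y\cdot y=|y|^2,\qquad A(u)y\cdot u=y\cdot u. \tag{1.3}$$

A *solution* on $[0,T]$ is an adapted process with paths in $C([0,T];L^2)$ such that $(1+|u|)|\nabla u|$ and $|u|^3$ are almost surely in $L^2((0,T)\times D)$, and the Itô form of (1.1) holds against test functions in $H^1(D)$. An *energy solution* is one with paths in $L^\infty_tH^1\cap L^2_tH^2$.

### Previous results

Weak solutions were constructed by Le [Le] and, with noise, by Jiang, Ju and Wang [JJW]. We use the following stronger result.

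**Existence theorem** ([BGL, Theorem 2.2]). *For $u_0\in H^1$ and $T>0$ there is an energy solution on some stochastic basis. The moments of its $L^\infty_tH^1\cap L^2_tH^2$ norm are bounded uniformly for $u_0$ in bounded subsets of $H^1$.*

The same paper proves pathwise uniqueness of energy solutions and existence of an invariant measure in dimensions one and two. It leaves dimension three open.

In dimension three, large-data regularity was open even without noise. Unique regular solutions were known locally in time [LST, PW], and globally for small data [LGZ, S1]. The recent global strong theory for the unreduced model also needs small data in dimension three [S3]. To my knowledge, uniqueness of the invariant measure was known only in dimension one with small noise [S2].

### New results

Let $\mathcal X=C(\overline D;\mathbb R^3)$.

**Theorem 1 (regularity and well-posedness).** Assume (1.2).

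(a) Almost surely, every solution lies in $C^{\alpha/2,\alpha}([t,T]\times\overline D)$ for all $t>0$ and $\alpha<1$.

(b) For every $u_0\in\mathcal X$ and every stochastic basis there is a pathwise unique global solution. It is continuous on $[0,\infty)\times\overline D$. If also $u_0\in H^1$, it is an energy solution.

(c) These solutions define a Feller semigroup $P_t$ on $\mathcal X$, which has an invariant probability measure.

(d) If $h_k=0$ and $\partial D$ is smooth, every solution is $C^\infty$ up to the boundary for $t>0$.

Continuity of the datum cannot be replaced by boundedness and finite energy. In particular, the uniqueness theorem of [BGL] is false in dimension three.

**Theorem 2 (non-uniqueness).** There is $u_0\in H^1\cap L^\infty$, compactly supported in $D$ and smooth except at one point, with the following property. For every $T>0$ and every noise satisfying (1.2), including $h_k=0$, there are energy solutions $u^c$, $c\in[0,1]$, that start from $u_0$ and have mutually singular laws. Pathwise uniqueness also fails.

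Let $\Pi_\Lambda$ be the spectral projection of the Neumann operator $-\Delta$ onto $[0,\Lambda]$. Call the noise *nondegenerate* if there are $\gamma\in(0,1)$ and $C$ such that, for all $\Lambda\ge1$,

$$\text{every } g\in\operatorname{Ran}\Pi_\Lambda\text{ equals }\textstyle\sum_k\beta_kh_k\text{ for some }\beta\text{ with }|\beta|_{\ell^2}\le Ce^{\Lambda^\gamma}\|g\|_{L^2}. \tag{1.4}$$

For example, take $h_k=c_ke_k$, where $(e_k)$ is an orthonormal eigenbasis with eigenvalues $\lambda_k$, and $|c_k|\ge ce^{-\lambda_k^\gamma}$.

**Theorem 3 (mixing).** Under (1.2) and (1.4), the invariant measure $\pi$ is unique. There are $C,c>0$ such that every solution, whatever its initial datum, satisfies
$$\|\operatorname{Law}(u(t))-\pi\|_{TV}\le Ce^{-ct}.$$

Theorem 3 also covers the non-unique solutions of Theorem 2.

### Methods and credit

Theorem 1 rests on a Liouville theorem that follows from (1.3). The passage from a Liouville property to regularity is classical [GS, JoS], as is the use of a scalar subsolution [W]. We remove the noise by a rotation, as in [GLT].

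Theorem 2 follows the program of Jia and Šverák [JS], which derives non-uniqueness from an unstable self-similar solution. It was carried out with a force in [ABC], and without one for other equations in [GHLL, LP]. Our main task is to prove instability. The precession term conserves an indefinite quadratic form and damping decreases it, so damping forces growth where the form is negative. The proof borrows from enhanced dissipation [CKRZ] and from the resolvent method of [BZ].

Theorem 3 uses Girsanov coupling, as in [H], on a dyadic schedule inspired by [LR].

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and product, and $\|\cdot\|_p$ for the $L^p$ norm. Total variation distance is normalised to be at most one. Auxiliary letters are local to each section.

## 2. Two reductions

### 2.1 A supremum bound

Let $n(y)=(1+|y|^2)^{1/2}$.

**Lemma 2.1.** For every solution there is a random variable $\Xi\ge0$ such that, for $0<t\le T$,

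$$\|u(t)\|_\infty\le\min\{\|u_0\|_\infty,(bt)^{-1/2}\}+\Xi, \tag{2.1}$$
$$\|n(u(t))\|_\infty\le1+C_Tt^{-3/4}\|u_0\|+\Xi\,t^{1/8}. \tag{2.2}$$

Moreover $\mathbb E\,\Xi\le C_T$, where $C_T$ does not depend on the solution or its datum.

*Proof.* Apply the variational Itô formula [P] to $\int n(u)\varphi$, with $0\le\varphi\in C^1(\overline D)$. The vector $u\times\partial_ju$ is orthogonal to $\partial_j(\varphi u/n(u))$, so the precession term vanishes. Since $n$ is convex, we obtain in the weak Neumann sense

$$dn(u)\le\big(\Delta n(u)-\tfrac b2n(u)^3+C_*\big)dt+\sum_k\sigma_k\,dW_k,\qquad\sigma_k=\frac{u\cdot h_k}{n(u)}.$$

Let $Z(t)=\sum_k\int_0^te^{(t-s)\Delta}\sigma_k\,dW_k$. We have $|\sigma_k|\le\|h_k\|_\infty$. By the maximum principle and the Burkholder–Davis–Gundy (BDG) inequality,
$$Y(s)=\sum_k\int_0^s(s-r)^{-1/4}e^{(s-r)\Delta}\sigma_k\,dW_k(r)$$
satisfies $\sup_{s,x}\mathbb E|Y(s,x)|^{20}\le C_T$. The factorisation formula [DZ] and the bound $\|e^{t\Delta}\|_{L^{20}\to L^\infty}\le Ct^{-3/40}$ give
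$$\|Z(t)\|_\infty\le Ct^{1/8}\|Y\|_{L^{20}_{t,x}}.$$

The function $y=n(u)-Z$ satisfies $\partial_ty\le\Delta y-\frac b2n(u)^3+C_*$. Thus $y(t)\le e^{t\Delta}n(u_0)+C_*t$, which gives (2.2).

For (2.1), put $m(t)=(L^{-2}+bt)^{-1/2}$ and $\bar y=\sup|Z|+(2C_*/b)^{1/3}+m(t)$. On the set $\{y>\bar y\}$ we have $-\frac b2n(u)^3+C_*\le-\frac b2m^3=\bar y'$. Testing with $(y-\bar y)_+$ gives
$$\|(y-\bar y)_+(t)\|\le\|(n(u_0)-L)_+\|.$$
Now take $L=\|n(u_0)\|_\infty$, or let $L\to\infty$. ∎

### 2.2 Removing the stochastic integral

For each $x$, define $R(t,x)\in SO(3)$ and $\zeta(t,x)\in\mathbb R^3$ by

$$d(Ry)=\sum_k(Ry\times h_k)\circ dW_k\quad(y\in\mathbb R^3),\qquad R(0)=I,\qquad\zeta=\sum_k\int_0^tR^{\mathsf T}h_k\,dW_k.$$

Apply BDG and Gronwall to these equations and their spatial difference quotients. By (1.2), the time increments of $(R,\zeta)$ in $W^{1,p}$ have $p$-th moment at most $C_p|t-s|^{p/2}$. Kolmogorov's criterion gives $R,\zeta\in C^\theta([0,T];W^{1,p})$ almost surely, for all $\theta<1/2$ and $p<\infty$.

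Put
$$U=R^{\mathsf T}u,\qquad w=U-\zeta,\qquad\Gamma_j=R^{\mathsf T}\partial_jR,\qquad\mathcal D_j=\partial_j+\Gamma_j.$$
The Itô and Stratonovich integrals defining $\zeta$ agree, because $h_k\times h_k=0$. Rotations preserve cross products. Itô's product rule therefore gives the pathwise equation

$$\langle\partial_tw,\varphi\rangle=-\int_DA(U)\mathcal DU\cdot\mathcal D\varphi+\int_Df(U)\cdot\varphi\quad(\varphi\in H^1),\qquad w(0)=u_0. \tag{2.3}$$

Fix $p\ge6$. We call a path *$K$-bounded* if $|u|\le K$ and $\|(R,\zeta)\|_{C^{7/16}_tW^{1,p}}\le K$. By Lemma 2.1, the probability of this event tends to one as $K\to\infty$, uniformly over solutions whose data lie in a bounded subset of $L^\infty$.

## 3. Bounded solutions are Hölder continuous

Fix $0<\alpha<1-3/p$ and let $Q_r=(-r^2,0)\times B_r$. Let $\varepsilon\ge0$ be a number and $\kappa\ge0$ a function. A bounded $w\in L^2_tH^1_x$ is an *$(\varepsilon,\kappa)$-solution* if

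$$\partial_tw=\operatorname{div}(A(w)\nabla w+F)+F_0,\qquad|F|\le\varepsilon|\nabla w|+\kappa,\qquad|F_0|\le\kappa|\nabla w|+\kappa^2.$$

This class is invariant under $w\mapsto w(r^2t,rx)$, $\kappa\mapsto r\kappa(r^2t,rx)$. Writing $w_{Q_r}$ for the mean over $Q_r$, set

$$[\kappa]_r=r^{1-3/p}\|\kappa\|_{L^\infty_tL^p_x(Q_r)},\qquad e(r)^2=\frac1{|Q_r|}\iint_{Q_r}|w-w_{Q_r}|^2.$$

**Proposition 3.1.** For every $K$ there are $\varepsilon_1,C>0$ with the following property. If $w$ is an $(\varepsilon,\kappa)$-solution on $Q_1$ with $|w|\le K$ and $\varepsilon,[\kappa]_1\le\varepsilon_1$, then $\|w\|_{C^{\alpha/2,\alpha}(Q_{1/2})}\le C$.

*Proof.* Constants may depend on $K$.

**Step 1: compactness.** Test with $\eta^2(w-c)$, where $\eta$ is a cutoff and $c$ is a constant vector. Use (1.3) and
$$\int|F_0|\eta^2|w-c|\le\big(\|\kappa\|_3\|\eta\nabla w\|+\|\kappa\|_{12/5}^2\big)\|\eta(w-c)\|_6.$$
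For small $\varepsilon$ and $[\kappa]_1$, Sobolev's inequality and absorption give

$$\|\nabla w\|_{L^2(Q_{3/4})}+\|\partial_tw\|_{L^2_tH^{-1}_x(Q_{3/4})}\le C\big(\|w-c\|_{L^2(Q_1)}+[\kappa]_1\big). \tag{3.1}$$

By the Aubin–Lions lemma, such bounds give compactness in $L^2(Q_{3/4})$.

**Step 2: small oscillation improves.** We claim that there are $\theta\in(0,1/2)$ and $\delta>0$ such that, with $\Psi(r)=e(r)+\delta^{-1}[\kappa]_r$,

$$\varepsilon\le\delta,\ \ \Psi(1)\le\delta\quad\Longrightarrow\quad\Psi(\theta)\le\theta^\alpha\Psi(1). \tag{3.2}$$

Suppose that this fails for a fixed $\theta$ and a sequence $\delta_j\to0$, with solutions $w_j$. Put $c_j=(w_j)_{Q_1}$ and $v_j=(w_j-c_j)/\Psi_j(1)$. By (3.1), along a subsequence, $c_j\to c$ and $v_j\to v$ in $L^2(Q_{3/4})$, with weakly convergent gradients.

The normalised error terms tend to zero because $[\kappa_j]_1/\Psi_j(1)\le\delta_j$. Also $A(w_j)\to A(c)$ boundedly in measure. Thus $\partial_tv=A(c)\Delta v$. Interior estimates for this constant coefficient system give $e_v(\theta)\le C_K\theta$. Hence
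$$\limsup_j\Psi_j(\theta)/\Psi_j(1)\le C_K\theta+\theta^{1-3/p}.$$
This is less than $\theta^\alpha$ if $\theta$ was chosen small, a contradiction.

Iterating (3.2) gives $e(r)\le Cr^\alpha\Psi(1)$ for $r\le1$.

**Step 3: a Liouville theorem.** *Every bounded weak solution of $\partial_tw=\operatorname{div}(A(w)\nabla w)$ on $(-\infty,0)\times\mathbb R^3$ is constant.*

Testing with scalar multiples $\varphi w$ and using (1.3) gives
$$(\partial_t-\Delta)|w|^2=-2|\nabla w|^2.$$
Integrate against the backward heat kernel $G=(4\pi|t|)^{-3/2}e^{-|x|^2/4|t|}$. All derivatives can be placed on the test function, so boundedness justifies removing the cutoffs. We get

$$2\int_{-\infty}^0\int_{\mathbb R^3}|\nabla w|^2G\le\sup|w|^2.$$

This integral is finite and scale invariant. Consequently the gradients of $w_L=w(L^2t,Lx)$ tend to zero in $L^2_{\rm loc}(\{t<0\})$ as $L\to\infty$. By Step 1, the family $(w_L)$ is precompact in $L^2(Q_1)$. Each limit has zero gradient and solves the equation, so it is constant. Thus $e(L)\to0$.

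For large $L$, Step 2 now gives $e(r)\le C(r/L)^\alpha e(L)$. Letting $L\to\infty$ shows that $e(r)=0$ for every $r$.

**Step 4: conclusion.** For all large $j$, the conditions $\varepsilon,[\kappa]_1\le1/j$ imply $e(1/j)\le\delta/2$. Otherwise, rescale a sequence of counterexamples by $1/j$. By Step 1, a subsequence converges to a nonconstant bounded solution on $(-\infty,0)\times\mathbb R^3$, contradicting Step 3.

For one fixed large $j$ we therefore have $\Psi(1/j)\le\delta$, and Step 2 gives $e(r)\le Cr^\alpha$. Apply this around every point of $Q_{1/2}$ and use Campanato's characterisation of Hölder spaces. ∎

**Corollary 3.2.** A $K$-bounded solution of (2.3) satisfies

$$[w]_{C^{\alpha/2,\alpha}([t,T]\times\overline D)}\le C_Kt^{-\alpha/2}. \tag{3.3}$$

If $u_0\in\mathcal X$, then $w$ has a modulus of continuity on $[0,T]\times\overline D$ that depends only on $K$ and the modulus of $u_0$.

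*Proof.* Near an interior point $z_0=(t_0,x_0)$, the function $w+\zeta(z_0)$ is an $(\varepsilon,\kappa)$-solution, with
$$F=(\zeta-\zeta(z_0))\times\nabla w+A(U)(\nabla\zeta+\Gamma U).$$
We may take $\varepsilon=\operatorname{osc}\zeta$ and $\kappa=C_K(1+|\Gamma|+|\nabla\zeta|)$.

Cover $\partial D$ by finitely many charts in which it is the graph of a function $\psi$ with $|\nabla\psi|$ small. Flatten by the volume-preserving map $x\mapsto(x',x_3-\psi(x'))$ and reflect evenly. The test functions in (2.3) are unrestricted on the boundary. Hence the reflected function is again an $(\varepsilon,\kappa)$-solution, with $\varepsilon\le C_K(\operatorname{osc}\zeta+\sup|\nabla\psi|)$.

Proposition 3.1 thus applies on cylinders of radius $\min\{r_0(K),\sqrt{t_0}\}$. This gives (3.3).

For continuity at $t=0$, test (2.3) with $\eta^2(w-c)$, where $c=u_0(x_0)$ and $\eta=e^{-|x-x_0|/\sqrt{t_0}}$. Since $w$ is bounded,
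$$\frac d{dt}\int\eta^2|w-c|^2\le\frac C{t_0}\int\eta^2|w-c|^2+C\int\eta^2\kappa^2.$$
Gronwall's and Hölder's inequalities give
$$t_0^{-3/2}\int\eta^2|w(t_0)-c|^2\le Ct_0^{-3/2}\int\eta^2|u_0-c|^2+Ct_0^{1-3/p}.$$
The right side tends to zero with $t_0$, uniformly in $x_0$. By (3.3), $w(t_0)$ is uniformly Hölder continuous at scale $\sqrt{t_0}$. Therefore $w(t_0,x_0)-u_0(x_0)\to0$ uniformly, at a rate with the stated dependence. ∎

## 4. Uniqueness and proof of Theorem 1

The usual $L^2$ estimate for a difference $v$ of two solutions produces the term $\int|\nabla w|^2|v|^2$. We absorb it with a weight.

**Lemma 4.1.** Let $w_1$ solve (2.3). Let $w_2$ solve (2.3) with the same $R,\zeta$ and an added force $G\in L^2_{t,x}$. Suppose that both are $K$-bounded and that $w_1$ has modulus of continuity $\omega$. Put $v=w_2-w_1$.

For each $0<\delta\le\delta_0(K)$ there is a function $\psi$ with $|\psi|\le\delta$ such that $\mathcal E=\frac12\int(1+|\psi|^2)|v|^2$ satisfies

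$$\mathcal E'+\tfrac14\|\nabla v\|^2\le C(K,\omega,\delta)\,\mathcal E+\langle G,(1+|\psi|^2)v\rangle. \tag{4.1}$$

*Proof.* Choose a smooth $\bar w$ with $|w_1-\bar w|\le\delta$ and with first derivatives bounded in terms of $K,\omega,\delta$. Put
$$\psi=w_1-\bar w,\quad\kappa=1+|\Gamma|+|\nabla\zeta|,\quad P=|\nabla v|,\quad S=|v||\nabla\psi|.$$
Both $v$ and $\psi$ are bounded, lie in $L^2_tH^1$, and have time derivatives in $L^2_t(H^1)^*$. Mollification in time gives
$$\mathcal E'=\langle\partial_tv,(1+|\psi|^2)v\rangle+\langle\partial_t\psi,|v|^2\psi\rangle.$$

The flux in the equation for $v$ is
$$A(U_2)\mathcal Dv+v\times\mathcal DU_1=A(U_2)\nabla v+v\times\nabla\psi+O(\kappa|v|).$$
Apart from the term containing $G$, the first pairing is therefore at most
$$\int\Big(-P^2+PS+C_K\delta(P^2+S^2)+C\kappa|v|(P+S+\kappa|v|)\Big).$$

The flux in the equation for $\psi$ is $A(U_1)\nabla\psi+O(\kappa)$. So the second pairing is at most
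$$\int\Big(-S^2+C_K\delta PS+C\kappa|v|(P+S+\kappa|v|)\Big).$$

Here $C_K$ does not depend on $\delta$ or $\omega$. For small $\delta$, the sum is at most $-\frac13\int(P^2+S^2)+C\int\kappa^2|v|^2$. Finally,
$$\int\kappa^2|v|^2\le\|\kappa\|_6^2\|v\|_3^2\le C\|v\|\,\|v\|_{H^1},$$
and Young's inequality gives (4.1). ∎

**Proof of Theorem 1.** (a) By (2.1), every solution is bounded on $[t/2,T]$. Apply (3.3) on that interval with $p$ large, and use $u=R(w+\zeta)$.

From now on we take $p=6$.

(b) Let $u_0\in\mathcal X$. By Lemma 2.1 and Corollary 3.2, every solution from $u_0$ is bounded and continuous. Lemma 4.1 with $G=0$ and Gronwall's inequality give pathwise uniqueness.

If $u_0\in H^1\cap\mathcal X$, the existence theorem and the Yamada–Watanabe theorem [O] give an energy solution on any stochastic basis.

For general $u_0\in\mathcal X$, take smooth $u_0^j\to u_0$ uniformly. On the event that $u^i$ and $u^j$ are both $K$-bounded, they have a modulus of continuity independent of $i,j$. On that event, (4.1) gives
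$$\sup_t\|w^i-w^j\|^2+\int_0^T\|\nabla(w^i-w^j)\|^2\le C_K\|u_0^i-u_0^j\|^2.$$
So $(u^j)$ is Cauchy in probability in $C([0,T]\times\overline D)\cap L^2_tH^1$, and its limit is a solution. Uniqueness lets us take $T\to\infty$.

(c) The same estimate shows that the solution depends continuously in probability on $u_0\in\mathcal X$. This gives the Feller property. The Markov property follows from pathwise uniqueness as usual.

By (2.1) and (3.3), applied on $[1/2,1]$, the family $\{P_1(u_0,\cdot):u_0\in\mathcal X\}$ is tight in $\mathcal X$. The Krylov–Bogoliubov theorem gives an invariant measure.

(d) For almost every $t_0>0$ we have $u(t_0)\in H^1\cap\mathcal X$. By (b), $u$ is a bounded energy solution after $t_0$. It therefore solves, in the strong $L^2$ sense, the linear Neumann problem $\partial_tu=A\Delta u+f$, whose coefficients are Hölder continuous by (a).

The matrix $A$ is normal, with eigenvalues $1$ and $1\pm i|u|$. So the frozen problems split into scalar parabolic Neumann problems. Linear Schauder theory [LSU, Chapter VII] and induction give smoothness. ∎

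## 5. An unstable self-similar solution

In this section we work on $\mathbb R^3$. For a smooth function $g$ on $[-1,1]$ and $M\ge0$, put
$$\phi=e^{\Delta}\big[g(x_3/|x|)\big],\qquad\Phi(t,x)=M\phi(x/\sqrt t)\,e_3.$$
The field $\Phi$ solves the heat equation and has a fixed direction. Hence it solves $\partial_t\Phi=\operatorname{div}(A(\Phi)\nabla\Phi)$. The linearised equation is

$$\partial_tv=\mathcal Lv,\qquad\mathcal Lv=\operatorname{div}\big(A(\Phi)\nabla v+v\times\nabla\Phi\big)=A(\Phi)\Delta v+v\times\Delta\Phi. \tag{5.1}$$

Let $S(t,t')$ be its solution operator on $L^2$. We identify $e_3^\perp$ with $\mathbb C$, so that $e_3\times v=iv$.

**Proposition 5.1.** There are $g$ and $M$ such that
$$\|S(t,t')\|\le C(t/t')^{9/10}\qquad(0<t'\le t),$$
and such that (5.1) has a solution
$$\eta(t,x)=t^{1/8+i\omega_0}\,\eta_1(x/\sqrt t),\qquad\omega_0\in\mathbb R,\quad0\ne\eta_1\in\textstyle\bigcap_jH^j(\mathbb R^3;\mathbb C).$$

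### 5.1 The profile

For a real parameter $\ell\ge6$, let
$$g(z)=g_\ell(z)=\frac{e^{z^2/2}\sinh\ell z}{\ell^4+\sinh^2\ell z}.$$
Write $r=|\xi|$, and let $(\rho,\vartheta,\xi_3)$ be cylindrical coordinates. Define
$$V=-\frac{\Delta\phi}{\phi},\qquad H=-\Delta-V,\qquad q(v)=\int|\nabla v|^2-V|v|^2.$$

Although $\phi$ vanishes on the plane $\xi_3=0$, the potential $V$ is smooth. To see this, write $g(x_3/|x|)=x_3\psi_0$. Regard $\psi_0$ as a function on $\mathbb R^2\times\mathbb R^3$, with $|x_3|$ as the radius in the second factor. It is positive, smooth off the origin, and homogeneous of degree $-1$. Then
$$\phi=\xi_3\psi,\qquad\psi=e^{\Delta_{\mathbb R^5}}\psi_0>0,\qquad V=-\Delta_{\mathbb R^5}\psi/\psi.$$
At infinity, $\nabla^j\psi=\nabla^j\psi_0+O(r^{-3-j})$. It follows that

$$|\nabla^jV|\le C_j(1+r)^{-2-j},\qquad V=V_0+O(r^{-4})\ \text{ for }r\ge1,\qquad V_0=-\frac{\Delta_Sg}{g\,r^2}, \tag{5.2}$$

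where $\Delta_Sg=((1-z^2)g')'$ is the spherical Laplacian. Moreover, $\ell\mapsto(1+r)^2V$ is continuous into $L^\infty$, and $|\nabla^j\phi|\le C_j(1+r)^{-j}$.

By Hardy's inequality, $q$ is a bounded form on $\dot H^1(\mathbb R^3;\mathbb C)$ that depends norm-continuously on $\ell$. Let $X_m\subset\dot H^1$ be the subspace of functions of the form $e^{im\vartheta}a(\rho,\xi_3)$.

**Lemma 5.2.** There are $\ell\ge6$, an integer $m\ge1$, and $c>0$ such that the following hold in $X_m$.

1. If $v_j\rightharpoonup0$, then $q(v_j)\ge c\|\nabla v_j\|^2-o(1)$.
2. If $v$ vanishes on $\{\xi_3=0\}$, then $q(v)\ge c\|\nabla v\|^2$.
3. There is $v_0\in C_c^\infty\cap X_m$ with $q(v_0)=-1$.
4. If $Hv=0$, then $v=0$.

*Proof.* **Property 1 holds for all $\ell$ and $m$.** The function $\tilde g=g\coth\ell z$ is smooth and positive on the sphere. A direct calculation gives

$$\frac{\Delta_S\tilde g}{\tilde g}-\frac{\Delta_Sg}{g}=\frac{\big((1-z^2)g^2(\coth\ell z)'\big)'}{g^2\coth\ell z}=\frac{4\ell z^3}{\sinh2\ell z}+\frac{4\ell^2(1-z^2)}{\ell^4+\sinh^2\ell z}\le\frac7{\ell^2}.$$

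The operator $-\Delta_S+\Delta_S\tilde g/\tilde g$ is nonnegative, since it annihilates a positive function. By the radial Hardy inequality, the form $q_0$ with potential $V_0$ therefore satisfies
$$q_0(v)\ge\Big(\frac14-\frac7{36}\Big)\int\frac{|v|^2}{r^2}.$$
As $|V_0|\le Cr^{-2}$, this implies $q_0(v)\ge c\|\nabla v\|^2$.

Take smooth functions with $\chi_1^2+\chi_2^2=1$, where $\chi_1$ has compact support and equals one near $0$. If $v_j\rightharpoonup0$, then Rellich's theorem and (5.2) give
$$q(v_j)=\|\nabla(\chi_1v_j)\|^2+q_0(\chi_2v_j)+o(1).$$
This proves property 1.

**Property 2 holds for all $\ell$ and all $m\ge1$.** For test functions supported off the plane, $q(\varphi)=\int\phi^2|\nabla(\varphi/\phi)|^2\ge0$. By density, $q(|v|)\ge0$ whenever $v$ has zero trace on the plane. For such $v\in X_m$,
$$q(v)\ge q(|v|)+m^2\int\frac{|v|^2}{\rho^2}\ge\int\frac{|v|^2}{r^2}.$$
Combine this with $|V|\le Cr^{-2}$.

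**Choice of $m$.** Fix $m$ so large that $V\le m^2/r^2$ when $\ell=6$. Then $q\ge0$ on $X_m$ for $\ell=6$.

**Property 3 holds for large $\ell$.** Write $\phi(\xi)=\int_{-1}^1g_\ell(z)\mathcal K(\xi,z)\,dz$. The kernel $\mathcal K$ is obtained by integrating the heat kernel over the radial and azimuthal variables. Differentiation gives
$$\partial_z\mathcal K(\xi,0)=\text{const}\cdot\xi_3e^{-\xi_3^2/4}(\rho^2+4).$$

The probability measures proportional to $zg_\ell(z)\,dz$ on $[0,1]$ converge to $\delta_0$ as $\ell\to\infty$. Indeed, $\int_0^1zg_\ell\ge c\ell^{-6}$, while $g_\ell$ is exponentially small away from $0$. Since $g_\ell$ is odd, a multiple of $\phi$ converges in $C^\infty_{\rm loc}$ to $\partial_z\mathcal K(\cdot,0)$. Hence, locally uniformly,
$$V\longrightarrow\frac32-\frac{\xi_3^2}4-\frac4{\rho^2+4}.$$

The operator $-\partial_3^2+\xi_3^2/4$ has lowest eigenvalue $1/2$. Choose $a\in C_c^\infty(\mathbb R)$ with Rayleigh quotient below $1$, and $0\ne\chi\in C_c^\infty(1,2)$. At $v=e^{im\vartheta}\chi(\rho/L)a(\xi_3)$, the limiting form is at most $(-\frac12+O(L^{-2}))\|v\|^2$. Fix $L$ large, and then take $\ell$ large.

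**Choice of $\ell$.** Let $\ell_*$ be the infimum of those $\ell\ge6$ for which property 3 holds. At $\ell_*$ we have $q\ge0$ on $X_m$.

If $v=e^{im\vartheta}a$ is a nonzero element of the kernel of this form, then so is $e^{im\vartheta}|a|$. The strong maximum principle gives $|v|>0$ off the axis. A two-dimensional kernel would contain a nonzero element vanishing at a given point. So the kernel has dimension at most one.

By property 1, $q$ is coercive on the orthogonal complement of the kernel. Coercivity on this subspace, of codimension at most one, persists for $\ell$ near $\ell_*$. Choose such an $\ell$ for which property 3 holds. If $Hv=0$ with $v\ne0$, then $q\le0$ on the two-dimensional space spanned by $v$ and $v_0$. This is impossible, so property 4 holds. ∎

Fix these $\ell$ and $m$, and put $C_0=2/c$.

**Lemma 5.3.** For every $\delta>0$ there is $L$ such that, for all $\lambda\in\mathbb R$ and all $v\in X_m$ with $Hv\in L^2$,

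$$\|\nabla v\|^2\le C_0q(v)+\delta\|Hv\|^2+\frac L{1+\lambda^2}\|(\phi H+\lambda)v\|_{L^2(B_L)}^2. \tag{5.3}$$

*Proof.* Otherwise there are counterexamples $v_j,\lambda_j$ with $L=j$ and $\|\nabla v_j\|=1$. Then $C_0q(v_j)<1$. Since $q$ is bounded, $\|Hv_j\|$ is bounded, and
$$(1+\lambda_j^2)^{-1/2}(\phi H+\lambda_j)v_j\to0\quad\text{in }L^2_{\rm loc}.$$
Along a subsequence, $v_j\rightharpoonup v$, where $Hv\in L^2$ and $\alpha_1\phi Hv+\alpha_2v=0$ for some $(\alpha_1,\alpha_2)\ne(0,0)$.

If $\alpha_2=0$, then $Hv=0$, so $v=0$ by property 4. If $\alpha_2\ne0$, then $v/\phi\in L^2$, so $v$ has zero trace on $\{\xi_3=0\}$. In both cases, properties 1 and 2 give
$$q(v_j)=q(v)+q(v_j-v)+o(1)\ge c-o(1).$$
This contradicts $C_0q(v_j)<1$. ∎

### 5.2 Proof of Proposition 5.1

The $e_3$ component of (5.1) is the heat equation. For the transverse component, write $v=t^{-3/4}y(\tau,\xi)$ with $\tau=\log t$ and $\xi=x/\sqrt t$. This preserves the $L^2$ norm, and (5.1) becomes

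$$\partial_\tau y=L_0y-iM\phi Hy,\qquad L_0=\Delta+\tfrac12\xi\cdot\nabla+\tfrac34. \tag{5.4}$$

Let $T_M(\tau)$ be the resulting semigroup on $L^2(\mathbb R^3;\mathbb C)$, and let $\mathsf r(M)$ be the spectral radius of $T_M(1)$. The semigroup preserves the angular dependence $e^{im\vartheta}$. It is smoothing, since (5.1) is uniformly parabolic and has smooth coefficients with bounded derivatives on compact time intervals in $(0,\infty)$.

**Step 1: $\mathsf r(M)\ge e$ for large $M$.** The precession term conserves $q$, because $\operatorname{Re}\langle Hy,i\phi Hy\rangle=0$. Note that $q(y)=\int\big(t|\nabla v|^2-V(x/\sqrt t)|v|^2\big)dx$. Differentiating this expression gives

$$\frac d{d\tau}q(y)=2\operatorname{Re}\langle Hy,\Delta y\rangle+\|\nabla y\|^2+\frac12\int(\xi\cdot\nabla V)|y|^2\le-\|Hy\|^2+C_1\|\nabla y\|^2.$$

We used $\Delta=-H-V$, (5.2) and Hardy's inequality. The constant $C_1$ does not depend on $M$. Enlarge it so that $\mu:=C_0C_1\ge2$.

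Suppose that $\mathsf r(M)<e$, and now let $y(\tau)=e^{-\mu\tau}T_M(\tau)v_0$. This function decays exponentially in $H^2$. Put
$$I_0=\int_0^\infty q(y)\,d\tau,\qquad I_1=\int_0^\infty\|\nabla y\|^2d\tau,\qquad I_2=\int_0^\infty\|Hy\|^2d\tau.$$
Integrating the differential inequality and using $q(v_0)=-1$ gives

$$1+2\mu I_0+I_2\le C_1I_1. \tag{5.5}$$

Extend $y$ by zero to $\tau<0$ and take the Fourier transform in $\tau$:
$$iM\big(\phi H+\omega/M\big)\hat y(\omega)=v_0+(L_0-\mu)\hat y(\omega).$$
Apply (5.3) to $\hat y(\omega)$, with $\delta=1/(4C_1)$ and $\lambda=\omega/M$. We have
$$\|(L_0-\mu)\hat y\|_{L^2(B_L)}\le C\big(\|H\hat y\|+\|\nabla\hat y\|\big),\qquad\int_{\mathbb R}\frac{d\omega}{M^2+\omega^2}=\frac\pi M.$$
Multiply by $2C_1$, integrate in $\omega$, and use Plancherel's theorem. This gives

$$2C_1I_1\le2\mu I_0+\tfrac12I_2+\frac C{M^2}(I_1+I_2)+\frac CM, \tag{5.6}$$

with $C$ independent of $M$. Adding (5.5) and (5.6) yields
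$$1+C_1I_1+\tfrac12I_2\le CM^{-2}(I_1+I_2)+CM^{-1}.$$
This is impossible for large $M$.

**Step 2: tuning the growth rate.** Without the term $\operatorname{div}(v\times\nabla\Phi)$, equation (5.1) generates contractions on $L^2$. The map $v(1)\mapsto v\times\nabla\Phi\in L^2([1,e]\times\mathbb R^3)$ is compact, by Aubin–Lions and the decay of $\nabla\phi$. Hence $T_M(1)$ is a contraction plus a compact operator. Its spectrum outside the closed unit disc thus consists of isolated eigenvalues of finite multiplicity.

The energy estimate shows that $M\mapsto T_M(1)$ is norm continuous. Therefore $\max\{1,\mathsf r(M)\}$ is continuous in $M$. It equals one at $M=0$. By Step 1, there is $M$ with $\mathsf r(M)=e^{7/8}$.

The spectral radius formula gives $\|T_M(\tau)\|\le Ce^{9\tau/10}$. An eigenspace of $T_M(1)$ for an eigenvalue of modulus $e^{7/8}$ is finite dimensional and invariant under the semigroup. So it contains $\eta_1\ne0$ with $T_M(\tau)\eta_1=e^{(7/8+i\omega_0)\tau}\eta_1$. By smoothing, $\eta_1\in H^j$ for all $j$. ∎

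## 6. Proof of Theorem 2

We may assume that $0\in D$ and $T\ge1$. Take $\chi,\chi_0\in C_c^\infty(D;[0,1])$, with $\chi=1$ near $0$ and $\chi_0=1$ near $\operatorname{supp}\chi$. With $g,M,\eta$ from Proposition 5.1, put
$$u_0=M\chi_0(x)\,g(x_3/|x|)\,e_3.$$
This function is bounded, and $|\nabla u_0|\le C/|x|$. So $u_0\in H^1$.

**Step 1: approximate solutions.** For $c\in[0,1]$ and $0<t\le1$, let $\bar u=\chi_0\Phi+c\chi\eta$. We have

$$\|\eta\|_\infty\le Ct^{1/8},\quad\|\eta\|_{H^1}\le Ct^{3/8},\quad\|\nabla\eta\|_\infty\le Ct^{-3/8},\quad|\nabla\bar u|\le Ct^{-1/2}\chi+Ct^{-3/8}. \tag{6.1}$$

Also, $\bar u(t)$ is bounded in $H^1\cap L^\infty$ and tends to $u_0$ in $L^2$ as $t\to0$. Its residual is

$$\partial_t\bar u-\operatorname{div}(A(\bar u)\nabla\bar u)=(\partial_t-\Delta)(\chi_0\Phi)+c(\partial_t-\mathcal L)(\chi\eta)-c^2\operatorname{div}\big(\chi\eta\times\nabla(\chi\eta)\big).$$

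The first two terms are cutoff commutators and are bounded in $L^2$. The last is the divergence of a field whose $L^2$ norm is $O(t^{1/2})$.

For small $s>0$, let $u^s$ be the solution of (1.1) with the smooth datum $\bar u(s)$. Let $w^s$ be its transform, and put
$$v(t)=w^s(t-s)-\bar u(t),\qquad s\le t\le1.$$
Then $v(s)=0$. Set $\sigma=15/16$. We claim that, on the event that $u^s$ is $K$-bounded,

$$\|v(t)\|\le C_Kt^\sigma\qquad(s\le t\le t_K), \tag{6.2}$$

where $C_K$ and $t_K>0$ do not depend on $s$. In Steps 2 and 3 we work on this event, and constants may depend on $K$.

**Step 2: energy estimate.** Let $\|\varphi\|_{(t)}=\|\nabla\varphi\|+t^{-1/2}\|\varphi\|$. The fields $\Gamma$ and $\zeta$ vanish initially, so
$$\|\Gamma(t-s)\|_6+\|\zeta(t-s)\|_{W^{1,6}}\le Ct^{7/16}.$$
Subtract the equation for $\bar u$ from (2.3). Hölder's and Sobolev's inequalities give, in the weak Neumann sense,

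$$\partial_tv=\operatorname{div}\big(A(\bar u+v)\nabla v+v\times\nabla\bar u\big)+\mathcal R,\qquad|\langle\mathcal R,\varphi\rangle|\le Ct^{7/16}(1+\|\nabla v\|)\|\varphi\|_{(t)}. \tag{6.3}$$

Test with $v$ and use (1.3), (6.1) and Young's inequality. For small $t$,

$$\frac d{dt}\|v\|^2+\|\nabla v\|^2\le\frac Ct\|\chi v\|^2+\frac1t\|v\|^2+Ct^{2\sigma-1}. \tag{6.4}$$

Put $X(t)=\sup_{s\le t'\le t}(t')^{-\sigma}\|\chi v(t')\|$. Gronwall's inequality on $[s,2s]$ gives $X(2s)\le C$. Multiplying (6.4) by $t^{-1}$ and integrating gives

$$\|v(t)\|^2+\int_s^t\|v\|_{(t')}^2\,dt'\le C(1+X(t))^2t^{2\sigma}. \tag{6.5}$$

For $t\ge2s$, estimate (3.3) gives $[v(t)]_{C^{1/4}}\le Ct^{-1/8}$. Averaging over balls of radius $\varrho\sqrt t$, with $\varrho\le1$, yields
$$\|v(t)\|_\infty\le C\varrho^{1/4}+C\varrho^{-3/2}t^{-3/4}\|v(t)\|.$$
Optimise in $\varrho$, and use (6.5) and the boundedness of $v$. We obtain

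$$\epsilon(t):=t^{1/8}+\sup_{2s\le t'\le t}\|v(t')\|_\infty\le C\big((1+X(t))\,t^{3/16}\big)^{1/7}. \tag{6.6}$$

**Step 3: Duhamel's formula.** Extend $\chi v$ by zero to $\mathbb R^3$. On $\operatorname{supp}\chi$, the flux in (6.3) differs from the flux in (5.1) by
$$(c\chi\eta+v)\times\nabla v+c\,v\times\nabla(\chi\eta).$$
The commutator $[\mathcal L,\chi]v$ has $L^2$ norm at most $C\|v\|_{H^1}$. So for $t\ge2s$ we have $(\partial_t-\mathcal L)(\chi v)=\mathcal R'$, where
$$|\langle\mathcal R',\varphi\rangle|\le C\big(t^{7/16}+\epsilon(t)\|v\|_{(t)}\big)\|\varphi\|_{(t)}.$$

Split $[2s,t]$ at the points $2^{-j}t$. Consider the part of $\mathcal R'$ supported in the piece that ends at $2^{-j}t$. By the linear energy estimate and (6.5), its contribution to $\chi v$ at that time has norm at most
$$C(2^{-j}t)^\sigma\big(1+\epsilon(t)(1+X(t))\big).$$
Propagation to time $t$ multiplies this by at most $C2^{9j/10}$. Since $9/10<\sigma$, the sum over $j$ converges. The datum at time $2s$ contributes at most $C(t/s)^{9/10}s^\sigma\le Ct^\sigma$. Thus
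$$X(t)\le C+C\epsilon(t)(1+X(t)).$$

The function $X$ is continuous. By (6.6) and a continuity argument, $X$ is bounded on $[s,t_K]$, with the bound and $t_K$ independent of $s$. Now (6.5) gives (6.2).

**Step 4: the limit $s\to0$.** By Theorem 1, $u^s$ has the law of the solution in the existence theorem. So the $u^s$ are bounded in probability in $L^\infty_tH^1\cap L^2_tH^2$. They are also bounded in probability in $L^\infty_{t,x}$, by (2.1), and in $C^{1/4}_t(H^1)^*$, by the equation. Their laws are therefore tight in $C_tL^2\cap L^2_tH^1$.

Take a subsequence and a Skorokhod representation, jointly with the Brownian motions. Strong convergence and the $L^\infty$ bound let us pass to the limit in every term of (1.1). The limit is an energy solution $u^c$ with datum $u_0$.

Fix $L$ such that $\eta_1\not\equiv0$ on $B_L$. On the $K$-bounded event, $|u^s-w^s|\le C_Kt^{7/16}$. The probability of this event tends to one as $K\to\infty$, uniformly in $s$. Passing to the limit in (6.2) shows that, almost surely,

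$$\|u^c(t)-\Phi(t)-c\,\eta(t)\|_{L^2(B_{L\sqrt t})}=O(t^{15/16})\qquad(t\to0). \tag{6.7}$$

On the other hand, $\|\eta(t)\|_{L^2(B_{L\sqrt t})}$ is a positive multiple of $t^{7/8}$. So the sets of paths defined by (6.7) are disjoint for different $c$, and the laws of the $u^c$ are mutually singular.

Finally, take the limit jointly for $c=0$ and $c=1$, using the same Brownian motions. This gives two different energy solutions on one stochastic basis. ∎

## 7. Proof of Theorem 3

Assume (1.4). For $g\in\operatorname{Ran}\Pi_\Lambda$, let $\beta[g]$ be the coefficient sequence of minimal norm.

**Lemma 7.1.** The map $u_0\mapsto P_1(u_0,\cdot)$ is continuous from $\mathcal X$ to the total variation metric.

*Proof.* Fix a compact set $\mathcal K\subset\mathcal X$ and $\epsilon>0$. It suffices to find $d>0$ such that
$$\|P_1(u_0,\cdot)-P_1(u_0',\cdot)\|_{TV}\le5\epsilon$$
whenever $u_0,u_0'\in\mathcal K$ and $\|u_0-u_0'\|\le d$.

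**The coupling.** By Lemma 2.1 and Corollary 3.2, there is a compact set $\mathcal C\subset C([0,1]\times\overline D)$ that contains each solution started in $\mathcal K$ with probability at least $1-\epsilon$. Choose $K$ that bounds the elements of $\mathcal C$, and that bounds the norm of $(R,\zeta)$ with probability at least $1-\epsilon$.

Let $u$ start from $u_0$ and be driven by $W$. Let $u'$ start from $u_0'$ and be driven by $W+\int\beta[g]\,dt$, where $g$ is adapted. We switch $g$ off if the cost $\int|\beta[g]|^2dt$ reaches $\epsilon^2$.

By Girsanov's theorem and Pinsker's inequality, the law of $u'$ is within $\epsilon$ of the uncontrolled law. Let $\mathcal G$ be the event that $u,u'\in\mathcal C$ and both are $K$-bounded. Then $\mathbb P(\mathcal G)\ge1-4\epsilon$. We will choose $g$ so that $u(1)=u'(1)$ on $\mathcal G$.

Transform both processes with the same $R,\zeta$. Lemma 4.1 applies with $v=R^{\mathsf T}(u'-u)$ and $G=Bg$, where $B=R^{\mathsf T}A(u')$. Put
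$$y=B^{\mathsf T}v=A(u')^{\mathsf T}(u'-u).$$
On $\mathcal G$ we have $|v|\le|y|\le(1+K)|v|$, and $B$ and $y$ have deterministic moduli of continuity.

Approximate $B$ within $1/4$ by a smooth matrix field $\bar B$ with controlled derivatives. Then
$$\|v\|\le\|\Pi_\Lambda y\|+\tfrac14\|v\|+\Lambda^{-1/2}\|\nabla(\bar B^{\mathsf T}v)\|.$$
Hence, on $\mathcal G$,

$$\|\Pi_\Lambda y\|^2\ge\tfrac14\|v\|^2-C_2\Lambda^{-1}\|v\|_{H^1}^2. \tag{7.1}$$

**The feedback.** Given $\Lambda$ and a deterministic time mesh $(t_j)$, set
$$g(t)=-\lambda\,\Pi_\Lambda y(t_j)\quad\text{on }[t_j,t_{j+1}),\qquad\lambda=\frac\Lambda{4C_2}.$$
This defines $g$ and $u'$ inductively, one mesh interval at a time.

On $\mathcal G$ we have $\|y(t)-y(t_j)\|\le\varsigma$, where $\varsigma$ is deterministic and tends to zero with the mesh size. The last term of (4.1) is then
$$\langle g,(1+|\psi|^2)y\rangle\le-\lambda\|\Pi_\Lambda y\|^2+\lambda\delta^2\|y\|^2+2\lambda\varsigma\|y\|.$$
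Fix $\delta\le\min\{\delta_0,1/(4+4K)\}$. By (4.1) and (7.1), there is $\Lambda_0\ge1$ such that, for $\Lambda\ge\Lambda_0$,

$$\mathcal E'\le-c\Lambda\,\mathcal E+C\Lambda\varsigma^2 \tag{7.2}$$

on $\mathcal G$, as long as the control is on. The constants do not depend on $d$.

**The schedule.** Divide $[0,1)$ into consecutive stages $n=0,1,\dots$, with lengths $\tau_n$ proportional to $2^{-n(1-\gamma)/2}$. In stage $n$ use $\Lambda_n=2^n\Lambda_0$. Define
$$a_0=d^2,\qquad a_{n+1}=2a_ne^{-c\Lambda_n\tau_n}.$$
Choose the mesh in stage $n$ so fine that $C\varsigma^2/c\le a_{n+1}/2$. By (7.2) and induction, $\mathcal E\le2a_n$ during stage $n$, and $\mathcal E\le a_{n+1}$ at its end.

By (1.4), the total cost on $\mathcal G$ is at most
$$C\sum_n\Lambda_n^2e^{2\Lambda_n^\gamma}a_n\le C'd^2.$$
The series converges because $\Lambda_n\tau_n$ grows like $2^{n(1+\gamma)/2}$, which is faster than $\Lambda_n^\gamma$.

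If $C'd^2<\epsilon^2$, the control is never switched off on $\mathcal G$. Since $a_n\to0$, we get $u(1)=u'(1)$ on $\mathcal G$. ∎

**Lemma 7.2.** For every $r>0$ there is $t_*$ such that
$$p_*:=\inf_{u_0\in\mathcal X}P_{t_*}\big(u_0,\{\|u\|_\infty\le r\}\big)>0.$$

*Proof.* By (2.2), we can choose $t_1>0$ and then $d>0$ so that $\|u_0\|\le d$ implies $\mathbb P(\|u(t_1)\|_\infty\le r)\ge1/2$. By (2.1), there is $L$ such that $\mathbb P(\|u(1)\|\le L)\ge1/2$ for all data. By the Markov property, it remains to bound $\mathbb P(\|u(1)\|\le d)$ from below, uniformly over $\|u_0\|\le L$.

Let $\tau$ be the first time that $\|u\|=L'$, where $L'>L$. Put $g=-\Lambda\Pi_\Lambda u\,1_{t<\tau}$. Let $\mathbb Q$ be the measure under which $W-\int\beta[g]\,dt$ is a Wiener process on $[0,1]$. By Itô's formula and (1.3), before time $\tau$,
$$d\|u\|^2\le(-2\Lambda\|u\|^2+C_h)\,dt+dN.$$
Here $N$ is a $\mathbb Q$-martingale and $C_h=\sum_k\|h_k\|^2$. Hence
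$$\mathbb Q(\tau\le1)\le\frac{L^2+C_h}{L'^2},\qquad\mathbb E_{\mathbb Q}\big[\|u(1)\|^2;\ \tau>1\big]\le e^{-2\Lambda}L^2+\frac{C_h}{2\Lambda}.$$

For large $L'$ and $\Lambda$, we get $\mathbb Q(\|u(1)\|\le d)\ge1/2$. Since $|\beta[g]|$ has a deterministic bound, $\mathbb E(d\mathbb Q/d\mathbb P)^2$ is bounded uniformly in $u_0$. The Cauchy–Schwarz inequality gives the required lower bound. ∎

**Conclusion.** By Lemma 7.1, there is $r>0$ such that $\|P_1(u_0,\cdot)-P_1(0,\cdot)\|_{TV}\le1/4$ whenever $\|u_0\|_\infty\le r$. By Lemma 7.2, two independent solutions both lie in this ball at time $t_*$ with probability at least $p_*^2$. Therefore
$$\sup_{u_0,u_0'\in\mathcal X}\|P_{t_*+1}(u_0,\cdot)-P_{t_*+1}(u_0',\cdot)\|_{TV}\le1-\tfrac12p_*^2.$$

Iteration gives uniqueness of $\pi$ and exponential convergence, uniformly over $\mathcal X$. An arbitrary solution lies in $\mathcal X$ at time $1$, by Theorem 1(a). By pathwise uniqueness it evolves according to $P_t$ from then on. This proves Theorem 3. ∎
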